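\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheoremstyle{colon}{\medskipamount}{\medskipamount}{}{}{\bfseries}{:}{ }{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1:} }{\ $\blacksquare$\par\medskip}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}

\begin{document}

\begin{center}
{\LARGE\bf HKT metrics on nilmanifolds,\\[2mm] without Hodge theory}\\[5mm]
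Claude. Autonomous unpublished manuscript
\end{center}

{\small\hspace{0.1\linewidth}
\begin{minipage}[t]{0.75\linewidth}
{\bf Abstract}\\
A hypercomplex nilmanifold is a compact quotient of a nilpotent Lie
group carrying a left-invariant hypercomplex structure. Barberis, Dotti
and Verbitsky showed that it has an HKT metric exactly when this
structure is abelian. They used the triviality of the canonical bundle
and a Hard Lefschetz theorem. We give a short proof which needs neither.
The Jacobi identity and one sum of squares show that, in any Lie algebra
$\g$ with an HKT structure, the center of $\g^{1,0}$ is orthogonal to
$[\g^{1,0},\g^{1,0}]$. For nilpotent $\g$ this forces $\g^{1,0}$ to be
abelian.
\end{minipage}}

\tableofcontents

\section{Introduction}

\subsection{Hypercomplex nilmanifolds and HKT metrics}

By a {\bf nilmanifold} we mean a compact manifold $N=\Gamma\backslash G$,
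where $G$ is a connected, simply connected nilpotent Lie group and
$\Gamma$ is a discrete subgroup. Left-invariant tensors on $G$ descend to
$N$. We call the resulting tensors {\bf invariant}, and identify them
with tensors on the Lie algebra $\g$. A {\bf hypercomplex structure} is a
triple of integrable complex structures with $IJ=-JI=K$. If it is
invariant, $(N,I,J,K)$ is a {\bf hypercomplex nilmanifold}. The structure
is {\bf abelian} if
\[
[IX,IY]=[JX,JY]=[KX,KY]=[X,Y]\qquad\text{for all }X,Y\in\g .
\]

A Riemannian metric $g$ is {\bf quaternionic Hermitian} if $I,J,K$ are
orthogonal. Put $\omega_L=g(L\cdot,\cdot)$. The form
$\Omega=\frac12(\omega_J+\sqrt{-1}\,\omega_K)$ has type $(2,0)$ for $I$,
and $g$ is an {\bf HKT metric} if $\partial\Omega=0$. The notion is due
to Howe and Papadopoulos \cite{HP}, and this formulation to Grantcharov
and Poon \cite{GP}.

Barberis, Dotti and Verbitsky \cite[Theorem 4.6]{BDV} proved that a
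hypercomplex nilmanifold with an HKT metric, invariant or not, is
abelian. The easy converse was already known \cite{DF}. The purpose of
this paper is to give an elementary proof of their theorem
(Theorem~\ref{main}).

\subsection{Earlier proofs}

Dotti and Fino \cite{DF} treated invariant metrics on $2$-step nilpotent
groups, by a bracket computation which depends on the $2$-step
hypothesis. Fino and Grantcharov \cite{FG} reduced arbitrary metrics to
invariant ones by averaging.

After this reduction, the general proof in \cite{BDV} has four stages.
The canonical bundle is trivialized using Salamon's basis of
$(1,0)$-forms \cite{S}. Verbitsky's Hodge theory for HKT manifolds
\cite{V} then gives a Hard Lefschetz theorem for
$H^{*,0}_\partial(N)$. A lemma of Console and Fino \cite{CF} transfers it
to the Lie algebra. Finally, the argument of Benson and Gordon \cite{BG}
is adapted to show that the Lefschetz property fails unless $\g^{1,0}$ is
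abelian.

A second proof can be assembled from later work. Gentili and Tardini
\cite{GT} showed that $(\Lambda^{*,0},\partial)$ is formal on a compact
HKT manifold with Obata holonomy in $SL(n,\HH)$. Sferruzza and Verbitsky
\cite{SV} showed that, on a nilmanifold, formality of the conjugate
algebra $(\Lambda^{0,*},\bar\partial)$ makes the complex structure
abelian. This route also uses the canonical bundle and Hodge theory, and
adds results from rational homotopy theory. We know of no earlier proof
of the general case that avoids Hodge theory.

\subsection{The center and the commutator}

In a non-abelian nilpotent Lie algebra, the center meets the commutator
non-trivially. We show that an invariant HKT metric makes the center and
the commutator of $\g^{1,0}$ orthogonal (Proposition~\ref{key}). This
one computation replaces all four stages above. It holds in every Lie
algebra, with no assumption of nilpotency or unimodularity. In particular
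the lattice assumed in \cite[Corollary 4.9]{BDV} is not needed
(Corollary~\ref{nolattice}).

Proposition~\ref{key} and its proof are the new part of the paper. The
two auxiliary lemmas are known, and we prove them to keep the argument
self-contained. We also include short proofs of two companion results of
\cite{BDV}: the canonical bundle of a complex nilmanifold is trivial
(Theorem~\ref{canonical}), and invariant HKT metrics on nilmanifolds are
balanced (Corollary~\ref{balanced}). Neither is used for
Theorem~\ref{main}.

\section{Invariant complex structures}

\subsection{Complex nilmanifolds and their canonical bundle}

Tensors on $\g$ are extended complex-linearly to $\g_\C=\g\otimes\C$. An
invariant almost complex structure $L$ is integrable when
\begin{equation}\label{nij}
[LX,LY]-[X,Y]=L\bigl([LX,Y]+[X,LY]\bigr),\qquad X,Y\in\g_\C .
\end{equation}
Equivalently, its two eigenspaces in $\g_\C$ are subalgebras. Throughout,
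$\h=\g^{1,0}$ is the $\sqrt{-1}$-eigenspace of $I$, so that
$\g_\C=\h\oplus\bar\h$.

The next theorem is \cite[Theorem 2.7]{BDV}; see also \cite{S} and
\cite[Theorem 3.1]{CG}. Its reduction to a trace is known, and is
developed for general Lie groups in \cite{AT}.

\begin{theorem}\label{canonical}
Let $N$ be a nilmanifold with an invariant complex structure $I$, of
complex dimension $m$. Every invariant $(m,0)$-form $\eta$ is closed.
Hence the canonical bundle of $N$ is holomorphically trivial.
\end{theorem}

\begin{pf}
View $\eta$ as a form of top degree on $\g_\C/\bar\h$. For
$X\in\bar\h$, the nilpotent operator $\ad_X$ preserves $\bar\h$, and
$\iota_X\eta=0$. Therefore
\[
\iota_Xd\eta=\Lie_X\eta=-\tr\bigl(\ad_X|_{\g_\C/\bar\h}\bigr)\,\eta=0 .
\]
As $d\eta$ has type $(m,1)$, it vanishes. A non-zero $\eta$ is thus a
holomorphic section without zeros.
\end{pf}

\subsection{Abelian hypercomplex structures}

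Let $I,J,K$ be a hypercomplex structure on a Lie algebra $\g$. Since $J$
anticommutes with $I$, it exchanges $\h$ and $\bar\h$. The operators
$L=aI+bJ+cK$, with $a,b,c$ real and $a^2+b^2+c^2=1$, are the
{\bf induced complex structures}. The following fact is due to Dotti and
Fino (see \cite[\S1.3]{BDV}).

\begin{lemma}\label{abelian}
The hypercomplex structure is abelian if and only if $[\h,\h]=0$. In that
case $[LX,LY]=[X,Y]$ for every induced complex structure $L$.
\end{lemma}

\begin{pf}
Put $P_L(X,Y)=[LX,LY]-[X,Y]$. The tensor $P_I$ is zero on
$\h\times\bar\h$, and equals $-2[X,Y]$ on $\h\times\h$ and on
$\bar\h\times\bar\h$. So $P_I=0$ if and only if $[\h,\h]=0$.

Suppose this holds. Then $P_J$ vanishes on $\h\times\h$. By \eqref{nij},
$P_J(X,JY)=JP_J(X,Y)$, so $P_J$ vanishes on $\h\times\bar\h$ too, and by
conjugation everywhere. Now $P_K=0$ because $K=IJ$. Finally, $P_L=0$ is
equivalent to the identity $[LX,Y]+[X,LY]=0$, which is linear in $L$.
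\end{pf}

\section{HKT metrics on nilmanifolds}

\subsection{The HKT condition on a Lie algebra}

For any quaternionic Hermitian metric and $(1,0)$-vector fields $X,Y,U$,
we have $\Omega(X,Y)=g(JX,Y)$ and
\begin{equation}\label{cartan}
\partial\Omega(X,Y,U)=\cyc\bigl(X\,\Omega(Y,U)-\Omega([X,Y],U)\bigr),
\end{equation}
the sum being over cyclic permutations of $X,Y,U$. So an invariant
quaternionic Hermitian metric is HKT exactly when
\begin{equation}\label{hkt}
\cyc\Omega([X,Y],U)=0\qquad\text{for all }X,Y,U\in\h .
\end{equation}

\begin{definition}
An {\bf HKT Lie algebra} is a finite-dimensional real Lie algebra with a
hypercomplex structure and a quaternionic Hermitian inner product
satisfying \eqref{hkt}.
\end{definition}

\begin{lemma}[Fino--Grantcharov \cite{FG}]\label{average}
If a hypercomplex nilmanifold $N$ has an HKT metric $g$, it has an
invariant one.
\end{lemma}

\begin{pf}
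Let $\nu$ be an invariant volume form. For $X\in\g_\C$ we have
$\Lie_X\nu=-\tr(\ad_X)\,\nu=0$, so $\int_N(Xf)\,\nu=0$ for all smooth $f$
by Stokes' theorem. The formula $g_0(X,Y)=\int_Ng(X,Y)\,\nu$ defines a
quaternionic Hermitian inner product on $\g$. Integrating \eqref{cartan}
with $X,Y,U\in\h$ gives \eqref{hkt} for $g_0$.
\end{pf}

Given a quaternionic Hermitian inner product $g$ on $\g$, we equip $\h$
with the positive definite Hermitian product
$\langle X,Y\rangle=g(X,\bar Y)$ and the antilinear map $jX=J\bar X$.
Directly from the definitions,
\begin{equation}\label{linalg}
j^2=-1,\qquad \langle jX,jY\rangle=\langle Y,X\rangle,\qquad
\Omega(X,jY)=\langle X,Y\rangle .
\end{equation}
In particular $\Omega(X,Y)=-\langle X,jY\rangle$, so $X\perp jX$.
Splitting off the planes spanned by such pairs one at a time, we get an
orthonormal basis $e_1,\dots,e_{2n}$ of $\h$ with
\begin{equation}\label{basis}
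je_{2k-1}=e_{2k},\qquad je_{2k}=-e_{2k-1}.
\end{equation}

\subsection{HKT nilmanifolds are abelian}

\begin{theorem}[Barberis--Dotti--Verbitsky]\label{main}
For a hypercomplex nilmanifold $(N,I,J,K)$ the following are equivalent:
\begin{enumerate}
\item[(i)] $N$ has an HKT metric, not necessarily invariant;
\item[(ii)] the hypercomplex structure is abelian;
\item[(iii)] every invariant quaternionic Hermitian metric on $N$ is HKT.
\end{enumerate}
\end{theorem}

We deduce this from a statement about arbitrary HKT Lie algebras.

\begin{proposition}\label{key}
In an HKT Lie algebra, the center of $\h$ is orthogonal to $[\h,\h]$ with
respect to $\langle\cdot,\cdot\rangle$.
\end{proposition}

\begin{pf}
Let $Z$ be central in $\h$, and put $W=jZ$. Define two complex bilinear
skew forms on $\h$ by
\[
\gamma(X,Y)=\langle[X,Y],Z\rangle,\qquad
\beta(X,Y)=\overline{\gamma(jX,jY)} .
\]
We must show that $\gamma=0$.

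\smallskip
{\bf Step 1:} {\it The form $s(X,Y)=\beta([W,X],Y)$ is symmetric.}

Put $B(X,Y)=j[jX,jY]\in\h$, so that $\beta(X,Y)=\Omega(Z,B(X,Y))$ by
\eqref{linalg}. Integrability of $J$ gives
\[
B(X,Y)=J[JX,JY]=J[X,Y]-[JX,Y]-[X,JY],
\]
and hence, for $X,Y,U\in\h$,
\begin{multline}\label{jacobi}
B([X,Y],U)+[B(X,Y),U]\\
=J[[X,Y],U]-[[JX,Y],U]-[[X,JY],U]-[[X,Y],JU].
\end{multline}
The cyclic sum of the right side is zero by the Jacobi identity in
$\g_\C$. Thus $\cyc B([X,Y],U)$ lies in $[\h,\h]$. But
$\Omega(Z,[\h,\h])=0$, by \eqref{hkt} with $U=Z$. Therefore
\[
\beta([X,Y],U)+\beta([Y,U],X)+\beta([U,X],Y)=0 .
\]
Take $U=W$. The first term vanishes because $jW=-Z$ is central, and what
remains is $s(X,Y)=s(Y,X)$.

\smallskip
{\bf Step 2:} {\it A sum of squares.}

In the basis \eqref{basis}, write $[W,e_a]=\sum_bc_{ab}\,je_b$, so that
$c_{ab}=-\Omega([W,e_a],e_b)$. Equation \eqref{hkt} for the triple
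$e_a,e_b,W$ says that
\[
\gamma(e_a,e_b)=\Omega([e_a,e_b],W)=c_{ab}-c_{ba}.
\]
Since $s$ is symmetric, \eqref{basis} shows that the terms of
$\sum_as(e_a,je_a)$ cancel in pairs. Consequently
\[
0=\sum_{a,b}c_{ab}\,\beta(je_b,je_a)
=-\sum_{a,b}c_{ab}\,\overline{\gamma(e_a,e_b)}
=-\sum_{a<b}|\gamma(e_a,e_b)|^2,
\]
and $\gamma=0$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{main}]
Assume (i). By Lemma~\ref{average}, $\g$ is an HKT Lie algebra. The
subalgebra $\h\subset\g_\C$ is nilpotent. If $[\h,\h]\neq0$, the last
non-zero term of the lower central series of $\h$ lies both in the center
and in $[\h,\h]$. By Proposition~\ref{key} it is orthogonal to itself,
which is impossible. So $[\h,\h]=0$, and Lemma~\ref{abelian} gives (ii).

If (ii) holds, each term of \eqref{hkt} is zero, which gives (iii).
Finally (iii) implies (i), since $\g\cong\HH^n$ has a quaternionic
Hermitian inner product.
\end{pf}

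Compactness was used only for averaging, and after that only the
nilpotency of $\h$ mattered. So the same proof gives:

\begin{corollary}\label{nolattice}
An HKT Lie algebra whose subalgebra $\g^{1,0}$ is nilpotent has abelian
hypercomplex structure. This applies to every left-invariant HKT
structure on a nilpotent Lie group, whether or not the group has a
lattice.
\end{corollary}

\begin{remark}
Two ingredients of Step 1 are familiar. A closed $2$-form pairs the center
trivially with the commutator, a fact also used in \cite{BG}. The cyclic
sum of \eqref{jacobi} is the Lie algebra version of the identity
$\partial\partial_J+\partial_J\partial=0$ of \cite{V}, where
$\partial_J=J^{-1}\bar\partial J$. In that language,
Proposition~\ref{key} says that the $\partial$-closed form
$\iota_Z\Omega$ is also $\partial_J$-closed. Conclusions of this kind are
usually drawn from the equality of the two Laplacians. Here it is enough
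to notice that $\Lie_W$ annihilates $\beta$ and sends $\Omega|_\h$ to
$\gamma$.
\end{remark}

\subsection{Balanced metrics}

\begin{definition}
A metric $g$ which is Hermitian for a complex structure $L$ is
{\bf balanced} if $d^*\omega_L=0$.
\end{definition}

The last result is \cite[Corollary 4.12]{BDV}. We use the same
quaternionic cancellation as \cite{DF} and \cite{BDV}, but without the
Bismut connection.

\begin{corollary}\label{balanced}
An invariant HKT metric on a hypercomplex nilmanifold is balanced for
every induced complex structure $L$.
\end{corollary}

\begin{pf}
Choose an induced complex structure $L'$ anticommuting with $L$. The
$1$-form $\xi=d^*\omega_L$ is invariant, so $d\xi(X,Y)=-\xi([X,Y])$ on
$\g$. By Theorem~\ref{main} and Lemma~\ref{abelian}, the orthogonal map
$L'$ preserves $d\xi$. It sends $\omega_L$ to $-\omega_L$, so these two
forms are pointwise orthogonal. Hence
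$\|\xi\|_{L^2}^2=(d\xi,\omega_L)_{L^2}=0$.
\end{pf}

\end{document}
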